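# A short proof of Oka's solvability theorem for forced fractional heat equations in Lorentz–Morrey spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oka gave sufficient conditions and a necessary condition on a distribution $\mu$ for the local solvability of $\partial_tu+(-\Delta)^{\theta/2}u=|u|^{\gamma-1}u+\mu$, $u(0)=0$, in Lorentz–Morrey spaces. We prove both theorems, for all parameters, from one elementary inequality for averages over measurable sets. We use no interpolation theory, preduals, maximal functions or Besov embeddings. The argument also identifies the exact space of forcing terms, which lies between Oka's two conditions.

## 1. Introduction

### 1.1. The theorems

Throughout,
$$N\ge1,\qquad \theta>0,\qquad 1<\gamma<q\le p<\infty,\qquad p\ge N(\gamma-1)/\theta .$$
The local Lorentz–Morrey space $M^p_{q,\infty}$ on $\mathbb R^N$ has the quasi-norm
$$\|f\mid M^p_{q,\infty}\|=\sup_{z\in\mathbb R^N,\ 0<R\le1}R^{N/p-N/q}\,\|f\|_{L^{q,\infty}(B(z,R))}.$$

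Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ for $|\xi|\le3/2$ and supported in $|\xi|<5/3$. Put $\varphi(\xi)=\zeta(\xi)-\zeta(2\xi)$, $\Delta_0=\zeta(D)$, and $\Delta_j=\varphi(2^{-j}D)$ for $j\ge1$. We write $\mu_j=\Delta_j\mu$. The space $B^{s,r}_{p,q,\infty}$ consists of the tempered distributions with
$$\|\mu\mid B^{s,r}_{p,q,\infty}\|=\big\|\big(2^{sj}\|\mu_j\mid M^p_{q,\infty}\|\big)_{j\ge0}\big\|_{\ell^r}<\infty .$$

Let $A=(-\Delta)^{\theta/2}$ and $S(t)=e^{-tA}$. On uniformly locally integrable functions, $S(t)$ is convolution with $\mathcal F^{-1}e^{-t|\xi|^\theta}$. If every $\mu_j$ is such a function, then $S(t)\mu=\sum_jS(t)\mu_j$ in $\mathcal S'$. Put
$$I[\mu](t)=\int_0^tS(s)\mu\,ds,\qquad J[u](t)=\int_0^tS(s)\big(|u|^{\gamma-1}u\big)(t-s)\,ds .$$
A *solution on $(0,T)$* is a measurable function $u\in X_T:=L^\infty(0,T;M^p_{q,\infty})$ with $u=I[\mu]+J[u]$ almost everywhere. Finally, set
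$$\varepsilon_*=\frac{N(q-1)}p,\qquad p_\varepsilon=\frac{Np}{N+p\varepsilon},\qquad q_\varepsilon=\frac{Nq}{N+p\varepsilon}.$$

**Theorem A** (Oka [12, Theorem 1.5]). *There are positive constants $M,\delta,\delta_\varepsilon$, independent of $\mu$, such that in each of the following cases there is a solution on some interval $(0,T)$ with $\sup_{0<t<T}\|u(t)\mid M^p_{q,\infty}\|\le M$.*

1. *$\|\mu\mid B^{-\theta,1}_{p,q,\infty}\|<\delta$. In this case $T$ is independent of $\mu$.*
2. *$0<\varepsilon<\min\{\theta,\varepsilon_*\}$, $\mu\in B^{\varepsilon-\theta,\infty}_{p_\varepsilon,q_\varepsilon,\infty}$, and*
$$\limsup_{j\to\infty}2^{(\varepsilon-\theta)j}\|\mu_j\mid M^{p_\varepsilon}_{q_\varepsilon,\infty}\|<\delta_\varepsilon .$$
3. *$\mu\in B^{s,\infty}_{p,q,\infty}$ with $-\theta<s<0$.*

The wording of (2) in [12] does not show that the threshold depends on $\varepsilon$. The proof there does choose it after $\varepsilon$, and this is unavoidable: we prove in §5 that (2) is false with constants independent of $\varepsilon$.

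**Theorem B** (Oka [12, Theorem 1.10]). *If there is a solution on some interval $(0,T)$, then $\mu\in B^{-\theta,\infty}_{p,q,\infty}$.*

### 1.2. Previous work

For $\theta\le2$, Hisa, Ishige and Takahashi [7] found sharp conditions on nonnegative $\mu$. Ishige, Kawakami and Takada [8] obtained sufficient conditions by real interpolation in uniformly local weak Zygmund-type spaces. Oka treats all $\theta>0$ and distributional $\mu$. The recent optimal results of Diebou and Phuc [2] concern the unforced initial value problem.

The difficulty in Theorem A is that, in the critical cases, estimating the Duhamel integrands in norm gives the divergent integral $\int_0 ds/s$. Meyer [10] and Yamazaki [13] overcame this in weak Lebesgue spaces. For the Navier–Stokes bilinear term in weak Morrey spaces, Lemarié-Rieusset [9] used Riesz potentials and maximal functions. Ferreira [3] used interpolation of preduals; see also [4].

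The only proof of Theorems A and B that I know is Oka's. For Theorem A it develops a real interpolation theorem for Lorentz–Morrey spaces, Sobolev embeddings for the associated Besov spaces, and smoothing estimates on both scales. It then runs four separate interpolation arguments. For Theorem B it inverts a Fourier multiplier, whose kernel is estimated in an appendix.

### 1.3. What is new

All the Lorentz–Morrey spaces in the problem have the same ratio of exponents. We can therefore give each measurable subset $E$ of a ball one length $\rho$, such that each of these norms is a bound of the form $\operatorname{avg}_E|f|\le C\rho^{-b}$. Smoothing at scale $r$ replaces $\rho$ by $\max(\rho,r)$; this is Lemma 1. The nonlinear estimate becomes one scalar integral, with no distinction between critical and subcritical $p$. The estimate of the forcing term becomes a geometric series.

Sections 2 and 3 contain the whole proof of Theorem A. They give slightly more:

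- Every $\mu\in B^{-\theta,1}_{p,q,\infty}$, however large, has a local solution with the same bound $M$.
- In (2), the restriction $\varepsilon<\theta$ is unnecessary, and one can take $\delta_\varepsilon=c\,\varepsilon(\varepsilon_*-\varepsilon)$.

Theorem B follows by integrating the linear equation once in time (§4). The same step addresses the gap between Theorems A and B left open in [12, Remark 1.11]. With $\inf\varnothing=\infty$, define
$$K_T(\mu)=\inf\big\{T\|h\mid M^p_{q,\infty}\|+\|g\mid M^p_{q,\infty}\|:\ \mu=h+Ag\big\},\qquad \sigma=1-\frac{N(\gamma-1)}{\theta p}\ge0 .$$

**Theorem C.** *There are $c,C>0$ such that the following hold for $0<T\le1$.*

1. *If $K_T(\mu)\le c\,T^{-\sigma/(\gamma-1)}$, there is a solution on $(0,T)$ with $\|u\|_{X_T}\le CK_T(\mu)$.*
2. *Every solution on $(0,T)$ satisfies $K_T(\mu)\le C(\|u\|_{X_T}+T^\sigma\|u\|_{X_T}^\gamma)$.*

*In particular, if $\sigma>0$, a local solution exists if and only if $\mu\in M^p_{q,\infty}+AM^p_{q,\infty}$.*

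Several underlying ideas are classical. Norming weak $L^q$ by averages is standard [5, §1.1], and testing on sets is an elementary form of the duality in [13]. Splitting an integral where two bounds cross goes back to Hedberg [6] and Meyer [10]. The decomposition in §4 is the usual one for the $K$-functional of a semigroup [1]. The proofs of Theorems A, B and C do not rely on any of the cited results.

Constants $c,C>0$ depend only on $N,\theta,\gamma,p,q$ and fixed cutoff functions, unless a subscript indicates otherwise.

## 2. Two lemmas

### 2.1. Averages

Put $a=N/p$ and $d=Nq/p$. For $0<b<d$, let $\mathcal M_b=M^{N/b}_{d/b,\infty}$. The three spaces we need are
$$\mathcal M_a=M^p_{q,\infty},\qquad \mathcal M_{\gamma a}=M^{p/\gamma}_{q/\gamma,\infty},\qquad \mathcal M_{a+\varepsilon}=M^{p_\varepsilon}_{q_\varepsilon,\infty}.$$
Our hypotheses give $\gamma a<d$ and $\gamma a\le a+\theta$. Also $\varepsilon_*=d-a$.

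A *test set* is a measurable set $E$ of positive measure, together with a ball $B\supset E$ of radius $R\le1$. Its *size* is
$$\rho=R\,(|E|/|B|)^{1/d}\in(0,1].$$
Translation preserves size, and $E=B$ has size $R$. Define
$$\|f\|_b=\sup_{\text{test sets}}\rho^{\,b}\operatorname{avg}_E|f|,\qquad\text{where }\operatorname{avg}_Ef=\frac1{|E|}\int_Ef .$$
This is a norm, and $\|f\|_b\le\|f\|_{L^\infty}$. By Tonelli's theorem, the triangle inequality holds for series and integrals.

If $v_N$ is the volume of the unit ball, then
$$\|f\mid\mathcal M_b\|\le v_N^{b/d}\,\|f\|_b\le\frac d{d-b}\,\|f\mid\mathcal M_b\|.\tag{2.1}$$
Indeed, with $\nu=d/b>1$ we have $v_N^{b/d}\rho^b=R^{b-N/\nu}|E|^{1/\nu}$. The left inequality follows by taking $E=B\cap\{|f|>\lambda\}$. The right one follows from
$$\int_E|f|\le\int_0^\infty\min\big\{|E|,\ \lambda^{-\nu}\|f\|^\nu_{L^{\nu,\infty}(B)}\big\}\,d\lambda=\frac{\nu}{\nu-1}\,|E|^{1-1/\nu}\,\|f\|_{L^{\nu,\infty}(B)} .$$

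From now on we use the norm $\|u\|_{X_T}=\operatorname{ess\,sup}_{0<t<T}\|u(t)\|_a$. Absolutely convergent series converge in this norm, so $X_T$ is a Banach space.

For a kernel $k$, write $k_r(x)=r^{-N}k(x/r)$. Put
$$\omega(x)=(1+|x|)^{-N-\theta},\qquad P_rf=\omega_r*|f| .$$

**Lemma 1.** *For $0<b<d$, $0<r\le1$ and every test set $E$ of size $\rho$,*
$$\operatorname{avg}_EP_rf\le C\max(\rho,r)^{-b}\,\|f\|_b .$$
*Moreover, $\|P_rf\|_b\le C\|f\|_b$ and $\sup P_rf\le Cr^{-b}\|f\|_b$.*

*Proof.* Every translate of $E$ has size $\rho$, so
$$\operatorname{avg}_EP_rf=\int\omega_r(y)\operatorname{avg}_{E-y}|f|\,dy\le\|\omega\|_{L^1}\,\rho^{-b}\|f\|_b .$$
Next, $\omega_r(y)\le2^{N+\theta}\omega_r(y')$ when $|y-y'|\le r$. Since balls of radius $r$ have size $r$,
$$P_rf(x)\le C\int\omega_r(y)\operatorname{avg}_{B(x-y,r)}|f|\,dy\le Cr^{-b}\|f\|_b .$$
These two bounds give all three claims. ∎

### 2.2. Kernels

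The following bounds are standard; for (a), see [11, Lemma 2.1]. We include the proof for completeness. Part (c) is not needed for Theorem A.

**Lemma 2.** *Let $f$ and $\mu_j$ be uniformly locally integrable.*

(a) *$|S(t)f|\le CP_{t^{1/\theta}}f$ for $t>0$.*

(b) *$\int_0^\infty|S(t)\mu_j|\,dt\le C2^{-j\theta}P_{2^{-j}}\mu_j$ for $j\ge1$.*

(c) *$|A\psi|\le C_\psi\,\omega$ for $\psi\in\mathcal S$, where $C_\psi$ is bounded by a Schwartz seminorm of $\psi$.*

*Proof.* Let $H=e^{-|\xi|^\theta}-\zeta$ or $H=|\xi|^\theta\hat\psi$. In both cases $(1-\zeta)H\in\mathcal S$, and $|\partial^\alpha H|\le C_{\alpha,H}|\xi|^{\theta-|\alpha|}$ for $0<|\xi|\le2$. Hence the functions $H^k(\xi)=2^{k\theta}\varphi(\xi)H(2^{-k}\xi)$, $k\ge0$, form a bounded set in $\mathcal S$. Since $\zeta H=\sum_{k\ge0}2^{-k\theta}H^k(2^k\,\cdot)$,
$$|\mathcal F^{-1}(\zeta H)(x)|\le C_H\sum_{k\ge0}2^{-k(N+\theta)}(1+2^{-k}|x|)^{-N-\theta-1}\le C_H\,\omega(x).$$
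This proves (c). It also gives $|\mathcal F^{-1}e^{-|\xi|^\theta}|\le C\omega$, and (a) follows by scaling.

For (b), fix $\Phi\in C_c^\infty(\mathbb R^N\setminus\{0\})$ equal to $1$ near $\operatorname{supp}\varphi$. Each derivative of $e^{-s|\xi|^\theta}\Phi$ is $O(e^{-cs})$, so $|\mathcal F^{-1}(e^{-s|\xi|^\theta}\Phi)|\le Ce^{-cs}\omega$. Rescaling with $s=2^{j\theta}t$ gives
$$|S(t)\mu_j|\le Ce^{-c2^{j\theta}t}P_{2^{-j}}\mu_j .$$
Now integrate in $t$. ∎

## 3. Proof of Theorem A

Let $0<T\le1$.

### The nonlinear term

Suppose $\|F(t)\|_{\gamma a}\le1$ for almost every $t\in(0,T)$. By Lemmas 1 and 2(a), for every $t<T$ and every test set,
$$
\begin{aligned}
\rho^a\operatorname{avg}_E\int_0^t|S(s)F(t-s)|\,ds
&\le C\rho^a\int_0^T\max(\rho,s^{1/\theta})^{-\gamma a}\,ds\\
&\le C\rho^a\int_0^\infty\max(\rho,s^{1/\theta})^{-a-\theta}\,ds=C\Big(1+\frac\theta a\Big).
\end{aligned}\tag{3.1}
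$$
The second inequality uses $\rho,T\le1$ and $\gamma a\le a+\theta$.

By definition, $\||f|^\gamma\mid\mathcal M_{\gamma a}\|=\|f\mid\mathcal M_a\|^\gamma$. Together with (2.1), this gives
$$\big\||f|^{\gamma-1}g\big\|_{\gamma a}\le C\|f\|_a^{\gamma-1}\|g\|_a .$$
To see this, normalize $\|f\|_a=\|g\|_a=1$ and use $|f|^{\gamma-1}|g|\le|f|^\gamma+|g|^\gamma$.

Since $\big||u|^{\gamma-1}u-|v|^{\gamma-1}v\big|\le\gamma(|u|+|v|)^{\gamma-1}|u-v|$, estimate (3.1) yields
$$\|J[u]-J[v]\|_{X_T}\le C_0\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^{\gamma-1}\|u-v\|_{X_T}.\tag{3.2}$$
Define $L$ by $C_0(2L)^{\gamma-1}=1/2$. If
$$\|I[\mu]\|_{X_T}\le L/2,\tag{3.3}$$
then $u\mapsto I[\mu]+J[u]$ is a contraction of the closed ball of radius $L$ in $X_T$. Its fixed point is a solution. After a change on a null set of times, it satisfies the required bound with $M=v_N^{1/q}L$. It remains to verify (3.3).

### The forcing term

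In all three cases, each $\mu_j$ lies in some $\mathcal M_b$. It also equals its own convolution with a suitable Schwartz function, so $|\mu_j|\le C_jP_1\mu_j$. By Lemma 1, $\mu_j$ is bounded, and hence $\|\mu_j\|_a<\infty$.

For $t<T$, the series $I[\mu](t)=\sum_j\int_0^tS(s)\mu_j\,ds$ is dominated by $\sum_j\int_0^T|S(s)\mu_j|\,ds$. Fix $m\ge0$. Using Lemmas 1 and 2(a) for $j\le m$, and Lemma 2(b) for $j>m$, we get
$$\|I[\mu]\|_{X_T}\le CT\sum_{j\le m}\|\mu_j\|_a+C_1\|V_m\|_a,\qquad V_m=\sum_{j>m}2^{-j\theta}P_{2^{-j}}\mu_j .\tag{3.4}$$
When the right side is finite, the majorant belongs to $\mathcal M_a$. The series and integrals then converge absolutely almost everywhere. By Fubini's theorem, their sum represents the distribution $I[\mu](t)$.

Thus (3.3) holds for small $T$ as soon as $C_1\|V_m\|_a\le L/4$ for some $m$.

**Cases (1) and (3).** By Lemma 1,
$$\|V_m\|_a\le C\sum_{j>m}2^{-j\theta}\|\mu_j\|_a .$$
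Taking $m=0$ and $T=1$ gives $\|I[\mu]\|_{X_1}\le C\|\mu\mid B^{-\theta,1}_{p,q,\infty}\|$, which proves (1).

For any $\mu\in B^{-\theta,1}_{p,q,\infty}$, the same bound gives $\|V_m\|_a\to0$, so a local solution exists. This includes (3), because $\sum_j2^{-j(\theta+s)}<\infty$ for $s>-\theta$.

**Case (2).** Let $0<\varepsilon<\varepsilon_*$. By the hypothesis and (2.1), there is $m$ such that
$$\|\mu_j\|_{a+\varepsilon}\le\eta\,2^{(\theta-\varepsilon)j}\quad\text{for }j>m,\qquad\text{where }\eta=\frac{C\delta_\varepsilon}{\varepsilon_*-\varepsilon}.$$
By Lemma 1, for every test set,
$$
\begin{aligned}
\rho^a\operatorname{avg}_EV_m
&\le C\eta\sum_{j>m}\rho^a\,2^{-j\varepsilon}\max(\rho,2^{-j})^{-a-\varepsilon}\\
&\le C\eta\Big(\sum_{2^j\rho\le1}(2^j\rho)^a+\sum_{2^j\rho>1}(2^j\rho)^{-\varepsilon}\Big)\le\frac{C\eta}{\varepsilon}.
\end{aligned}
$$
Hence $C_1\|V_m\|_a\le L/4$ if $\delta_\varepsilon=c\,\varepsilon(\varepsilon_*-\varepsilon)$ with $c$ small. This proves Theorem A. ∎

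## 4. Proofs of Theorems B and C

For $g\in\mathcal M_a$, the formula $\langle Ag,\psi\rangle=\int g\,A\psi$ defines a tempered distribution, by Lemmas 1 and 2(c). Lemma 2(c) and scaling give
$$|\Delta_j(h+Ag)|\le CP_{2^{-j}}h+C2^{j\theta}P_{2^{-j}}g\qquad(j\ge0).$$
Therefore, by Lemma 1,
$$\mathcal M_a+A\mathcal M_a\subset B^{-\theta,\infty}_{p,q,\infty}.\tag{4.1}$$

The multiplier of $\mu\mapsto I[\mu](t)$ is $\kappa_t(\xi)=\int_0^te^{-s|\xi|^\theta}ds$. It satisfies
$$|\xi|^\theta\kappa_t=1-e^{-t|\xi|^\theta},\qquad \kappa_t+|\xi|^\theta\int_0^t\kappa_s\,ds=t.\tag{4.2}$$
The second identity is the equation $\partial_tw+Aw=\mu$ integrated in time.

Unless $\theta$ is an even integer, $\kappa_t$ is not smooth at $0$, so it does not act on all of $\mathcal S'$. The definition in §1.1 covers every $\mu$ admitted in Oka's definition of a solution. To impose no prior restriction in Theorem B, we also allow any linear extension of $I$ that commutes with derivatives and acts as the multiplier $\kappa_t$ on $\{\xi\ne0\}$.

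**Proposition 3.** *For $0<T\le1$,*
$$c\,K_T(\mu)\le\|I[\mu]\|_{X_T}\le C\,K_T(\mu).$$

*Proof.* By (4.2), $I[Ag](t)=g-S(t)g$ for $g\in\mathcal M_a$. Indeed, on each dyadic block the two sides are convolutions of $g$ with integrable kernels that have the same Fourier transform. Lemmas 1 and 2(a) now give
$$\|I[h+Ag]\|_{X_T}\le C(T\|h\|_a+\|g\|_a),$$
which is the upper bound.

Conversely, suppose $w=I[\mu]\in X_T$. For almost every $t\in(T/2,T)$, the distribution $w(t)$ is a function with $\|w(t)\|_a\le\|w\|_{X_T}$. Fix such a $t$, and put
$$h=\frac{w(t)}t,\qquad g=\frac1t\int_0^tw(s)\,ds .$$
Then $T\|h\|_a+\|g\|_a\le3\|w\|_{X_T}$. By (4.2), the Fourier transform of $Q=\mu-h-Ag$ vanishes off the origin, so $Q$ is a polynomial. The upper bound gives $\|I[Q]\|_{X_T}\le C\|w\|_{X_T}$.

If $Q$ were not constant, some derivative $\partial^\alpha Q$ with $|\alpha|\ge1$ would be a constant $\lambda\ne0$. Then $\partial^\alpha I[Q](s)=s\lambda$. But a uniformly locally integrable function cannot have a nonzero constant derivative: test against $R^{-N}\psi(x/R)$, with $\psi\in C_c^\infty$ and $\int\psi=1$, and let $R\to\infty$.

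So $Q$ is constant and $I[Q](s)=sQ$. Hence $T\|Q\|_a\le C\|w\|_{X_T}$, and the decomposition $\mu=(h+Q)+Ag$ gives the lower bound. ∎

**Proof of Theorem B.** We may shrink $T$ so that $T\le1$. By (3.2), $I[\mu]=u-J[u]\in X_T$. Apply Proposition 3 and (4.1). ∎

**Proof of Theorem C.** If $\sigma>0$, use the bound $\rho^a\max(\rho,s^{1/\theta})^{-\gamma a}\le s^{\sigma-1}$ in the first line of (3.1). It follows that (3.2) holds with $CT^\sigma$ in place of $C_0$. For $\sigma=0$ this is (3.2) itself.

For (1), Proposition 3 shows that, if $c$ is small, the contraction argument applies on the ball of radius $2\|I[\mu]\|_{X_T}$. For (2), apply Proposition 3 to $I[\mu]=u-J[u]$. The last assertion follows because $K_T\le K_1$, while $T^{-\sigma/(\gamma-1)}\to\infty$ as $T\to0$ when $\sigma>0$. ∎

## 5. Two examples

This section is not used in the proofs above. We need one classical fact on lacunary series [14, Chapter V, §8]: for $1\le r<\infty$,
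$$\Big\|\sum_{k\ge1}c_k\cos(2^kt)\Big\|_{L^r(0,2\pi)}\asymp\Big(\sum_{k\ge1}|c_k|^2\Big)^{1/2},\tag{5.1}$$
with constants depending only on $r$.

For $l\ge0$ and $n\ge1$, put
$$\Pi_{l,n}=\sum_{j=l+1}^{l+n}\Delta_j=\zeta(2^{-l-n}D)-\zeta(2^{-l}D).$$
By Lemma 1, these operators are uniformly bounded on $\mathcal M_a$. Also $|A^{-1}\Delta_jh|\le C2^{-j\theta}P_{2^{-j}}h$ for $j\ge1$, by scaling. Hence, if $\mu=h+Ag$,
$$\|A^{-1}\Pi_{l,n}\mu\|_a\le C\big(2^{-l\theta}\|h\|_a+\|g\|_a\big).\tag{5.2}$$

### The threshold in Theorem A(2) must depend on $\varepsilon$

**Proposition 4.** *Let $0<\varepsilon<\min\{1,\theta,\varepsilon_*\}$. If Theorem A(2) holds with constants $M$ and $\delta_\varepsilon$, then $\delta_\varepsilon\le C(M+M^\gamma)\sqrt\varepsilon$.*

*Proof.* Fix a real $\chi\in\mathcal S$ with $\chi\ge1$ on $[0,2\pi]^N$ and $\hat\chi$ supported in $|\xi|\le1/10$. Let $n=\lfloor1/\varepsilon\rfloor$. For $j\ge1$, let $l=l(j)\ge0$ be the largest multiple of $n$ smaller than $j$. For $\eta>0$, define
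$$f_j(x)=2^{al}\chi(2^lx)\cos(2^jx_1),\qquad \mu=\eta\sum_{j\ge1}Af_j .$$
The spectrum of $f_j$ lies within $2^j/20$ of $\pm2^je_1$. There the multiplier of $\Delta_j$ equals $1$ and the other dyadic multipliers vanish. The series therefore converges in $\mathcal S'$, with $\mu_0=0$ and $\mu_j=\eta Af_j$.

We have $N/p_\varepsilon=a+\varepsilon$ and $(j-l)\varepsilon\le1$. Hölder's and Young's inequalities give
$$\|\mu_j\mid M^{p_\varepsilon}_{q_\varepsilon,\infty}\|\le C\|\mu_j\|_{L^{p_\varepsilon}}\le C\eta\,2^{j\theta}\|f_j\|_{L^{p_\varepsilon}}\le C\eta\,2^{j\theta-l\varepsilon}\le 2C\eta\,2^{(\theta-\varepsilon)j},$$
with $C$ independent of $\varepsilon$. So $\mu$ satisfies the hypothesis of (2) when $\eta=c\,\delta_\varepsilon$. By Theorem C(2), $\mu=h+Ag$ with $h\in\mathcal M_a$ and $\|g\|_a\le C(M+M^\gamma)$.

If $l$ is a multiple of $n$, then
$$A^{-1}\Pi_{l,n}\mu(x)=\eta\,2^{al}F(2^lx),\qquad F(x)=\chi(x)\sum_{k=1}^n\cos(2^kx_1).$$
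Testing on balls of radius $2^{-l}$ and using (5.1), we obtain
$$\|A^{-1}\Pi_{l,n}\mu\|_a\ge\eta\sup_z\operatorname{avg}_{B(z,1)}|F|\ge c\,\eta\int_{[0,2\pi]^N}|F|\ge c\,\eta\sqrt n .$$
Letting $l\to\infty$ in (5.2) gives $\eta\sqrt n\le C(M+M^\gamma)$. Since $n\ge1/(2\varepsilon)$, the claim follows. ∎

### Theorem C lies strictly between Theorems A and B

For a bounded real sequence $(c_j)$, let
$$\mu=\sum_{j\ge1}c_j2^{j\theta}\cos(2^jx_1).$$
The necessary condition of Theorem B always holds, while each hypothesis of Theorem A forces $(c_j)\in\ell^1$. In fact, *a local solution exists if and only if $(c_j)\in\ell^2$.*

For necessity, combine Theorem C(2) with (5.2) for $l=0$, use (5.1), and let $n\to\infty$.

For sufficiency, write $\mu=h+Ag$ with $h=\sum_{j\le m}\mu_j$ and $g=\sum_{j>m}c_j\cos(2^jx_1)$. Hölder's inequality and (5.1) with $r=p$ give $\|g\|_a\le C(\sum_{j>m}c_j^2)^{1/2}$. Choose $m$ large and then $T$ small, and apply Theorem C(1).
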